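\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\pD}{{}^{p}\!D}
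\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cc}{cc}

\title{Artin vanishing along solvable \(\ell\)-adic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F20; Secondary 14F35, 14K05, 16S34}

\begin{document}

\begin{abstract}
Let \(X\) be a projective variety over an algebraically closed field of characteristic different
from \(\ell\). Consider a tower of \'etale covers of \(X\) whose Galois group is a solvable
\(\ell\)-adic Lie group. We prove that constructible \(\Fl\)-sheaves satisfy Artin vanishing in the
limit of the tower if and only if the monodromy group of every subvariety \(Y\) has dimension at
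least \(\dim Y\). When vanishing fails, we compute the defect exactly.

The proof bounds the dimensions of the cohomology groups at infinite level as modules over the
noncommutative Iwasawa algebra. For nilpotent groups these bounds are optimal in every degree, and
they give the exact growth exponents for the mod \(\ell\) Betti numbers of perverse sheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field \(k\) and a prime \(\ell\neq\operatorname{char}k\). Let \(X\) be a
projective scheme over \(k\) and \(G\) a compact \(\ell\)-adic Lie group. A \emph{tower} with group
\(G\) is a pro-finite \'etale \(G\)-torsor \(X_\infty\to X\). We call it \emph{solvable} or
\emph{nilpotent} when the Lie algebra of \(G\) is so.

\begin{question}\label{q:main}
For which towers is \(H^i(X_\infty,F)=0\) for every constructible \(\Fl\)-sheaf \(F\) on \(X\) and
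every \(i>\dim\Supp F\)?
\end{question}

We say that such a tower satisfies \emph{Artin vanishing}. The phenomenon was discovered by Scholze,
and it has been established in the following situations.

\begin{enumerate}[(a)]
\item In characteristic zero it holds for towers that become perfectoid over an \(\ell\)-adic field
\cite{Sch14,Rei19}. The same mechanism gives vanishing theorems for the completed cohomology of
Shimura varieties \cite{Sch15,HJ23}, as predicted by Calegari and Emerton \cite{CE12}.

\item For the ramified tower of \(\ell\)-th power maps of projective space, it was proved by Scholze
\cite{Sch14} in characteristic zero and by Esnault \cite{Esn21} in general. Bhatt \cite{Bha26}
derives this from the infinite ramification of the tower.

\item Bhatt, Schnell and Scholze \cite[Remark~2.11]{BSS18} asked about the tower of multiplication by
\(\ell\) on an abelian variety. Roy Choudhury and Shuddhodan \cite{RCS26} settled this in all
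characteristics, using that each step of that tower is a polarized endomorphism.
\end{enumerate}

A general \'etale tower in positive characteristic has none of these features. We answer
Question~\ref{q:main} for all solvable towers, in terms of one invariant. For an integral closed
subscheme \(Y\subseteq X\), which we call a \emph{subvariety}, let \(G_Y\subseteq G\) be the image of
the fundamental group of the normalization of \(Y\). It is well defined up to conjugacy. Put
\[
  \delta(Y)=\dim G_Y,\qquad
  \delta_j=\min_{\dim Y=j}\delta(Y),\qquad
  \varepsilon_j=\min_{0\leq a\leq j}(\delta_a+j-a)
  \qquad(0\leq j\leq\dim X),
\]
and \(\delta_j=\varepsilon_j=+\infty\) for \(j>\dim X\).

\subsection{Betti numbers along the tower}

Choose a uniform open normal subgroup \(G_0\subseteq G\), and let \(G_n=G_0^{\ell^n}\) and
\(X_n=X_\infty/G_n\). The degree of \(X_n\to X\) is a constant multiple of \(\ell^{n\dim G}\).

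\begin{thm}\label{thm:A}
Let \(P\in\Perv(X,\Fl)\). Along a solvable tower,
\[
  \dim_{\Fl}H^i(X_n,P)=O\bigl(\ell^{\,n(\dim G-\varepsilon_{|i|})}\bigr).
\]
Along a nilpotent tower the same bound holds with \(\delta_{|i|}\) in place of
\(\varepsilon_{|i|}\), and for every \(|i|\leq\dim X\) this exponent is attained by some \(P\).
\end{thm}

For the multiplication tower of an abelian variety one has \(\delta_j\geq2j\), which gives back the
exponent of \cite[Theorem~1.2]{RCS26}. Here are two further cases.

\begin{cor}\label{cor:generic}
Let \(P\in\Perv(X,\Fl)\) and \(i\neq0\).
\begin{enumerate}[(1)]
\item If the tower is solvable and has infinite monodromy on every curve, then
\(\dim H^i(X_n,P)=O(\ell^{-n}\deg(X_n/X))\).
\item Suppose that \(X\) is normal and integral, with simple Albanese variety and finite Albanese
map. Then \(\dim H^i(X_n,P)\) is bounded along every connected tower whose group is a nilpotent
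pro-\(\ell\) group.
\end{enumerate}
\end{cor}

\subsection{Vanishing along the tower}

Our main result is the following.

\begin{thm}\label{thm:B}
Let \(X_\infty\to X\) be a solvable tower, and let
\[
  e=\max_{Y\subseteq X}\bigl(\dim Y-\dim G_Y\bigr)\ \geq\ 0 .
\]
Then \(H^i(X_\infty,F)=0\) for every constructible \(\Fl\)-sheaf \(F\) and every
\(i>\dim\Supp F+e\), and no smaller integer than \(e\) has this property. In particular, the tower
satisfies Artin vanishing if and only if \(\dim G_Y\geq\dim Y\) for all subvarieties \(Y\).
\end{thm}

The criterion cannot be tested on abelian quotients. Let \(A\) be a nonzero abelian variety and \(C\)
a curve of large genus \(r\). Map \(\pi_1(C)\) onto the free nilpotent pro-\(\ell\) group \(G\) of
class two and rank \(r\), and embed \(T_\ell A\) in the centre of \(G\). The resulting tower over
\(C\times A\) satisfies the criterion, but every abelian quotient of an open subgroup of \(G\) has
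finite monodromy along \(A\). There are also nonabelian nilpotent towers that do not come from curves
\cite{Cam95,CT95}.

\subsection{Codimension estimates}

The Pontryagin dual of \(H^i(X_\infty,P)\) is a finitely generated module over \(\Fl[[G]]\), and as
such it has a codimension (\S\ref{sec:admissible}). For \(G=T_\ell A\), these modules are the
cohomology of the completed Fourier--Mellin transform of the Verdier dual of \(P\). Both theorems
above follow from the next one.

\begin{thm}\label{thm:C}
Let \(P\in\pD^{\geq0}(X,\Fl)\) and \(j\geq0\). Then
\[
  \codim_G H^{-j}(X_\infty,P)\ \geq\
  \begin{cases}
    \delta_j&\text{if the tower is nilpotent},\\
    \varepsilon_j&\text{if the tower is solvable}.
  \end{cases}
\]
\end{thm}

Two things remain open. The condition in Theorem~\ref{thm:B} is necessary for every \(G\), but we do
not know whether it is sufficient when \(G\) is not solvable. We also do not know whether
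\(\varepsilon_j\) can be replaced by \(\delta_j\) for all solvable towers.

\subsection{Comparison with earlier work}

\emph{Betti number bounds.} The geometric input of this article is the inequality
\cite[Proposition~4.3]{RCS26}, recalled in \eqref{eq:RCS}. There it is applied to pullbacks by
endomorphisms. We apply it to direct images by small quasi-isogenies, whose existence follows from
the isogeny theorems of Tate, Zarhin, Mori and Faltings.

\emph{Galois rigidity.} The use of Frobenius elements to force loci of characters to be linear is
due to Esnault and Kerz \cite{EK21}, who work with \(\Qlb\)-coefficients. Their theorem is used in
\S\ref{sec:solvable}. The statement modulo \(\ell\) that we need, Lemma~\ref{lem:rigidity}, is a form
of Chai's rigidity theorem \cite{Cha08}, and we prove it by his method.

\emph{Solvable groups.} Over \(\mathbb{C}\), the principle that solvable quotients of \(\pi_1\) that
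are not virtually nilpotent produce fibrations over curves goes back to Beauville \cite{Bea92}; see
Delzant \cite{Del10} for its general form. Lemma~\ref{lem:curve} is an \'etale version. The
d\'evissage in Lemma~\ref{lem:devissage} is the Artin--Rees property of polycentral ideals
\cite{NG67}. The passage from codimension to vanishing follows the duality spectral sequence of
\cite{CE12}.

\subsection{Outline of the proofs}

We prove Theorem~\ref{thm:C} by induction on \(\dim X\). A nonconstant map from \(X\) to an abelian
variety cuts \(H^{-j}(X_\infty,P)\) into pieces of two kinds. The first kind is controlled by
subschemes of smaller dimension. The second kind consists of cohomology groups of the base below its
middle degree.

In the nilpotent case we enlarge \(G\) to a universal nilpotent quotient of \(\pi_1(X)\), on which
the Galois group of a field of definition acts. Modulo the pieces that satisfy the theorem, the
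cohomology has a well-defined support in the space of characters. This support is Galois stable, hence
a union of subtori. Each subtorus of positive dimension determines a map to an abelian variety for
which the pieces of the second kind vanish at the generic point of the subtorus. So no such subtorus
occurs, and a determinant argument shows that what remains is finite-dimensional.

A solvable tower that is not nilpotent yields a map to a curve instead. The only piece of the second
kind is then a space of monodromy invariants, and taking invariants raises the codimension by one.

Section~\ref{sec:prelim} collects preliminaries, \S\ref{sec:abelian} treats Galois stable subtori,
and \S\ref{sec:nilpotent} contains the inductive step for nilpotent towers. The proofs are completed
in \S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Complexes on \(X\) are bounded and constructible with \(\Fl\)-coefficients, and we keep the same name
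for their pullbacks to covers. We write \(\mathbb{D}\) for Verdier duality. For \(Z\to X\) we put
\(Z_\infty=Z\times_XX_\infty\), and for a quotient \(\Gamma\) of \(G\) we write \(Z_\Gamma\) for the
induced \(\Gamma\)-torsor. The space of locally constant \(\Fl\)-valued functions on a profinite
group \(\Delta\) is \(C(\Delta)\). A \emph{Serre class} is a class of objects closed under
subobjects, quotients and extensions.

A finite surjection of normal varieties induces a map with open image on fundamental groups. Hence
\(\delta(Y')\leq\delta(Y)\) for \(Y'\subseteq Y\), and the sequences \(\delta_j\) and
\(\varepsilon_j\) are nondecreasing. They can only increase when \(X\) is replaced by a scheme finite
over \(X\). By definition,
\begin{equation}\label{eq:epsilon}
  \varepsilon_j=\min(\delta_j,\ \varepsilon_{j-1}+1)\qquad(1\leq j\leq\dim X).
\end{equation}

\subsection{Admissible representations}\label{sec:admissible}

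A smooth \(\Fl\)-representation \(V\) of \(G\) is \emph{admissible} if all \(V^{G_n}\) are
finite-dimensional. Equivalently, \(V^\vee\) is finitely generated over the noetherian ring
\(\Lambda=\Fl[[G_0]]\). The graded ring of \(\Lambda\) for its maximal ideal \(\frm\) is a polynomial
ring on \(\dim G\) variables \(x_i\) \cite[Theorem~7.24]{DDMS}. We let \(\dim_GV\) be the Krull
dimension of \(\gr V^\vee\), and put \(\codim_GV=\dim G-\dim_GV\). The zero representation has
codimension \(+\infty\). We use the following standard facts.

\begin{enumerate}[label=\textup{(A\arabic*)},ref=\textup{(A\arabic*)}]
\item\label{A1} The representations with \(\codim_GV\geq c\) form a Serre class.

\item\label{A2} For every \(a\) one has \(\dim_{\Fl}H^a(G_n,V)=O(\ell^{n\dim_GV})\). For \(a=0\) there
is a lower bound of the same order. In particular \(\dim_GV\) does not change on passing to an open
subgroup.

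\item\label{A3} \(\Ext^a_\Lambda(V^\vee,\Lambda)=0\) for \(a<\codim_GV\).

\item\label{A4} Let \(H\subseteq G\) be closed. If \(W\) is admissible for \(H\), then
\(\codim_G\Ind_H^GW=\codim_HW\). If a representation \(V\) of \(G\) is admissible for \(H\), then
\(\dim_GV\leq\dim_HV\).
\end{enumerate}

Indeed, \ref{A1} and \ref{A3} reduce to the graded ring by means of good filtrations. The kernel of
\(\Lambda\to\Fl[G_0/G_n]\) lies in \(\frm^{\ell^n}\) and has graded ideal \((x_i^{\ell^n})\). Thus the
lower bound in \ref{A2} comes from the Hilbert--Samuel polynomial, and the upper bound from the
polynomial bound for Koszul homology \cite[Corollary~7]{GR86}. Finally \ref{A4} follows by counting
invariants, since \(H\cap G_n\) lies between \(H_{n+c}\) and \(H_{n-c}\) for a constant \(c\).

\subsection{Cohomology at infinite level}

The representations \(H^b(X_\infty,P)\) are admissible. This follows by induction on \(b\) from the
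Hochschild--Serre spectral sequence and the finiteness of \(H^*(X_n,P)\). For a smooth connected
variety \(S\), we identify smooth representations of \(\pi_1(S)\) with filtered unions of lisse
sheaves.

\begin{lem}\label{lem:stalk}
Let \(G\) be pro-\(\ell\), and let \(V\) be an admissible representation of \(G\) with a commuting
smooth action of \(\pi_1(S)\). Every Serre class of admissible representations of \(G\) that contains
\(V\) contains all the groups \(H^a(S,V)\).
\end{lem}

\begin{proof}
By the Hochschild--Serre spectral sequence we may pass to a finite Galois cover of \(S\), and so
assume that \(\pi_1(S)\) acts trivially on \(V^G\). It then acts trivially on each layer of the socle
filtration of \(V\). Hence it acts through a pro-\(\ell\) quotient \(\Delta\).

Let \(I^\bullet\) be a minimal injective resolution of \(R\Gamma(S_\Delta,\Fl)\) by smooth
representations of \(\Delta\). Its differentials vanish on \(\Delta\)-invariants, so
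\(I^a\simeq C(\Delta)^{b_a}\) with \(b_a=\dim H^a(S,\Fl)<\infty\). Therefore \(R\Gamma(S,V)\) is
computed \(G\)-equivariantly by the complex \((I^\bullet\otimes V)^\Delta\), whose terms are
\(V^{b_a}\).
\end{proof}

\begin{lem}\label{lem:pieces}
Let \(X\) be integral, let \(f\colon X\to B\) be a nonconstant morphism of projective varieties, and
let \(P\in\pD^{\geq0}(X)\). Put \(s=\dim f(X)\). For every sufficiently small smooth affine dense
open \(S\subseteq f(X)\) and every closed fibre \(Z\) of \(f\) over \(S\), the following hold for all
towers.
\begin{enumerate}[(1)]
\item The complex \(P_Z=P|_Z[-s]\) lies in \(\pD^{\geq0}(Z)\). The \(n\)-th direct image of \(P\)
along \(f^{-1}(S)_\infty\to S\) is a smooth representation of \(\pi_1(S)\), with underlying space
\(V^n=H^{n+s}(Z_\infty,P_Z)\).
\item Let \(\iota\colon X'\to X\) be the complement of \(f^{-1}(S)\). Then \(H^{-j}(X_\infty,P)\) has
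a finite filtration whose graded pieces are subquotients of
\[
  H^{-j}(X'_\infty,\iota^!P)\qquad\text{or of}\qquad H^a(S,V^{-j-a}),\quad 0\leq a\leq s .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Th.~finitude, \S2]{SGA45}, over a small \(S\) the map \(f\) is locally acyclic relative to
\(P\), and duality commutes with restriction to the fibres. Shrink \(S\) further so that the supports
of the cohomology sheaves of \(\mathbb{D}P\) meet each fibre in codimension \(s\). Then
\(P_Z\in\pD^{\geq0}\). Local acyclicity persists on finite \'etale covers of \(X\), so the direct
images are lisse at each finite level. Proper base change now gives (1). Part (2) combines the
localization sequence, the Leray spectral sequence and Artin's theorem for the affine variety \(S\).
\end{proof}

Note that \(X'\) and \(Z\) have smaller dimension than \(X\), that \(\iota^!P\in\pD^{\geq0}(X')\), and
that the coefficient space for \(a=s\) is \(V^{-j-s}=H^{-j}(Z_\infty,P_Z)\).

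\subsection{The Albanese variety and the Galois action}\label{sec:galois}

Let \(X\) be normal and integral, with a base point. Its Albanese variety \(A\) is the dual of
\(\operatorname{Pic}^0(X)_{\mathrm{red}}\), and \(T=T_\ell A\) is the largest torsion-free abelian
pro-\(\ell\) quotient of \(\pi_1(X)\). The pointed variety \(X\), its Albanese map and any given
complex \(P\) descend to a finitely generated subfield \(K\subseteq k\). The group \(\Aut(k/K)\) acts
on \(\pi_1(X)\), and it acts on \(T\) through its quotient \(\Gal_K\).

\begin{enumerate}[label=\textup{(G\arabic*)},ref=\textup{(G\arabic*)}]
\item\label{G1} Some element of \(\Gal_K\) acts semisimply on \(T\otimes\Ql\), with eigenvalues whose
complex absolute values all equal one number greater than \(1\). One takes a Frobenius element at a
closed point of a model of \(A\).

\item\label{G2} For an abelian variety \(B\) over a finitely generated field, the Galois
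representation \(T_\ell B\otimes\Ql\) is semisimple and its commutant is \(\End(B)\otimes\Ql\). This
is due to Tate, Zarhin, Mori and Faltings \cite{Tat66,MB85,FW84}.
\end{enumerate}

A quotient \(\Gamma=T/T'\) is called \emph{stable} if it is nonzero and torsion-free and \(T'\) is
preserved by an open subgroup of \(\Gal_K\). Let \(A'\subseteq A\) be the largest abelian subvariety
with \(T_\ell A'\subseteq T'\). We call
\[
  f\colon X\longrightarrow B=A/A'
\]
the \emph{map attached to \(\Gamma\)}. The torsor \(X_\Gamma\) is pulled back from \(B\), so \(f\) is
nonconstant. The kernel of \(T_\ell B\to\Gamma\) contains the Tate module of no nonzero abelian
subvariety.

\section{Galois stable subtori}\label{sec:abelian}

This section shows that Galois stable subsets of \(\Spec\Fl[[T]]\) are unions of subtori, and proves
generic vanishing along each of them.

\subsection{Rigidity}

\begin{lem}\label{lem:rigidity}
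Let \(\sigma\) be an automorphism of \(T\) none of whose eigenvalues is a root of unity. Every
\(\sigma\)-stable prime \(\frp\subset\Fl[[T]]\) is the kernel of \(\Fl[[T]]\to\Fl[[T/T']]\) for some
torsion-free quotient \(T/T'\).
\end{lem}

\begin{proof}
Let \(R=\Fl[[T]]/\frp\); we may assume \(\dim R>0\). Replacing \(\sigma\) by a power, write
\(\sigma=\exp\beta\) with \(\beta\in\ell^2\End(T)\). The map \(\beta\) is injective, and
\(\sigma^{\ell^n}\equiv1+\ell^n\beta\) modulo \(\ell^{2n}\). Define continuous ring homomorphisms
\[
  \theta\colon\Fl[[T]]\to R\,\widehat\otimes\,R,\quad[t]\mapsto[t]\otimes[\beta t],
  \qquad
  \mu_n\colon R\,\widehat\otimes\,R\to R,\quad a\otimes b\mapsto ab^{\ell^n}.
\]
We claim that \(\theta(\frp)=0\).

Choose a discrete valuation \(v\) of the fraction field of \(R\) centred at the maximal ideal. The
ideals \(R_w=\{v\geq w\}\) are open and have zero intersection, so they define the topology of the
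compact ring \(R\). Let \(x\in\frp\). Since \(\sigma^{\ell^n}x\in\frp\), the congruence above gives
\begin{equation}\label{eq:valuation}
  v(\mu_n\theta x)\geq\ell^{2n}\qquad\text{for all }n .
\end{equation}
Suppose that \(\theta x\neq0\), and take \(w\) maximal with \(\theta x\in R\,\widehat\otimes\,R_w\).
Modulo \(R\,\widehat\otimes\,R_{w+1}\) write \(\theta x\equiv\sum_{i=1}^ra_i\otimes b_i\), where the
\(b_i\) lift a basis of \(R_w/R_{w+1}\) and the \(a_i\) are not all zero. The elements
\(u_i=b_i/b_1\) have \(\Fl\)-linearly independent residues. Hence the Moore matrix
\((u_i^{\ell^{n+m}})_{1\leq i\leq r,\,0\leq m<r}\) is invertible over the valuation ring for every
\(n\). It follows that \(v(\sum_ia_iu_i^{\ell^n})=\min_iv(a_i)\) for infinitely many \(n\). The
neglected terms have valuation at least \((w+1)\ell^n\). So for infinitely many \(n\) we get
\(v(\mu_n\theta x)=w\ell^n+\min_iv(a_i)\), contradicting \eqref{eq:valuation}. This proves the claim.

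Let \(E=R^\vee\subseteq C(T)\). It is stable under translations and contains the constants. The claim
says that \(E\cdot\beta^*E\subseteq E\). Thus \(E\) contains the algebra generated by \(\beta^*E\).
This algebra is stable under translations, so by Stone duality it equals \(C(T/T')\) for a closed
subgroup \(T'\). Dually there are surjections
\[
  R\twoheadrightarrow\Fl[[T/T']]\twoheadrightarrow(\beta^*E)^\vee .
\]
The last ring is isomorphic to the image of \(\Fl[[\beta T]]\) in \(R\), over which \(R\) is finite.
So all three rings have the same dimension. As \(R\) is a domain, the first map is an isomorphism, and
\(T/T'\) is torsion-free.
\end{proof}

\subsection{Generic vanishing along a subtorus}

Let \(\Gamma\) be a stable quotient and \(f\colon X\to B\) the attached map. In this subsection
\(T'\) denotes the kernel of \(T_\ell B\to\Gamma\), and \(R=\End(B)\).

\begin{lem}\label{lem:dense}
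The group \(J=\{u\in R[1/\ell]: uT'\subseteq T_\ell B\}\) is dense in \(R\otimes\bbR\).
\end{lem}

\begin{proof}
The group \(J\) is a left \(R\)-module containing the lattice \(R\). The identity component of its
closure is therefore \(W\otimes\bbR\) for a left ideal \(W\subseteq R\otimes\bbQ\), and
\(J\subseteq W+c^{-1}R\) for some integer \(c\geq1\).

By \ref{G2} there is \(u_0\in R\otimes\Ql\) with kernel \(T'\otimes\Ql\). Since
\(R\otimes\Ql=R[1/\ell]+R\otimes\Zl\), the line \(\Ql u_0\) lies in \(J+R\otimes\Zl\). Hence it is
bounded modulo \(W\otimes\Ql\), and so \(u_0\in W\otimes\Ql\).

If \(W\) were a proper ideal of the semisimple algebra \(R\otimes\bbQ\), there would be a nonzero
\(y\in R\) with \(Wy=0\). Then \(u_0y=0\), so the Tate module of \(y(B)\) would lie in \(T'\). This
is excluded by the definition of \(B\).
\end{proof}

We now recall the estimate of Roy Choudhury and Shuddhodan. Let \(g=\dim B\) and let \(h\) be a very
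ample class. For \(Q\in\Perv(B,\Fl)\), let \(\sigma(Q)\) be the largest total dimension of a stalk of
\(Q\). Let \(\cc_a(Q)\) be the \(a\)-dimensional component of Saito's characteristic class, which is
additive and commutes with \'etale pullback \cite{Sai17}. Then \cite[Proposition~4.3]{RCS26}, applied
to the identity map, states that for \(i\geq0\)
\begin{equation}\label{eq:RCS}
  \dim H^i(B,Q)\ \leq\ 4^g\Bigl(\deg(h^g)\,\sigma(Q)
  +2^g\sum_{a=i}^g\bigl|\deg\bigl(h^a\cap\cc_a(Q)\bigr)\bigr|\Bigr).
\end{equation}

\begin{prop}\label{prop:generic}
For \(Q\in\pD^{\geq0}(B)\) and \(n<0\) one has \(\codim_\Gamma H^n(B_\Gamma,Q)\geq1\).
Consequently, if \(S\) is smooth of dimension \(s\) and quasi-finite over \(B\), and \(L\) is a lisse
\(\Fl\)-sheaf on \(S\), then
\[
  \codim_\Gamma H^a(S_\Gamma,L)\geq1\qquad\text{for }a<s .
\]
\end{prop}

\begin{proof}
Let \(\pi_m\colon B_m\to B\) be the \'etale isogeny with \(T_\ell B_m=T'+\ell^mT_\ell B\), and let
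\(N_m\) be its degree. We first show that
\begin{equation}\label{eq:little-o}
  \dim H^i(B_m,Q)=o(N_m)\qquad\text{for }Q\text{ perverse and }i\neq0 .
\end{equation}
By duality we may assume \(i>0\).

Let \(p\) be the characteristic of \(k\) if this is positive, and any prime other than \(\ell\)
otherwise. By Lemma~\ref{lem:dense} there are elements \(u\in1+pJ\) arbitrarily close to \(0\) in
\(R\otimes\bbR\). Fix one, and take \(m\) large. Then \(\ell^mu\in\ell^m+pR\) is an \'etale isogeny.
The quasi-isogeny \(\varphi=u\pi_m\) maps \(T_\ell B_m\) into \(T_\ell B\), so it is an \'etale
isogeny \(B_m\to B\). It satisfies
\[
  \deg\varphi=N_m\deg u,\qquad \varphi^*h=\pi_m^*(u^*h),
\]
where \(\deg u\) and the numerical class \(u^*h\) are homogeneous polynomial functions of \(u\), of
degrees \(2g\) and \(2\).

The sheaf \(Q_m=\varphi_*\pi_m^*Q\) is perverse and has cohomology \(H^*(B_m,Q)\). Clearly
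\(\sigma(Q_m)\leq N_m\deg(u)\,\sigma(Q)\). Moreover \(\varphi^*Q_m\) is the sum of the translates of
\(\pi_m^*Q\) by \(\ker\varphi\). Computing degrees after pullback by \(\varphi\) gives
\[
  \deg\bigl(h^a\cap\cc_a(Q_m)\bigr)
  =\deg\bigl((\varphi^*h)^a\cap\pi_m^*\cc_a(Q)\bigr)
  =N_m\deg\bigl((u^*h)^a\cap\cc_a(Q)\bigr).
\]
Apply \eqref{eq:RCS} to \(Q_m\). Only terms with \(a\geq1\) occur, so
\(\limsup_m\dim H^i(B_m,Q)/N_m\) is bounded by a quantity that tends to \(0\) with \(u\). This proves
\eqref{eq:little-o}.

For \(Q\in\pD^{\geq0}\), the perverse filtration now gives \(\dim H^n(B_m,Q)=o(N_m)\) for \(n<0\).
Suppose that \(n<0\) is the least degree in which \(H^n(B_\Gamma,Q)\) has codimension \(0\). Consider
the Hochschild--Serre spectral sequence of \(B_\Gamma\to B_m\). By \ref{A2}, the rows below \(n\) have
dimension \(o(N_m)\), while the invariants in row \(n\) have dimension at least a positive multiple of
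\(N_m\). This is a contradiction. The last assertion is the case where \(Q\) is the derived direct
image of \(L[s]\).
\end{proof}

\section{Nilpotent towers}\label{sec:nilpotent}

\subsection{Central d\'evissage}

Call a closed normal subgroup \(N\subseteq G\) \emph{polycentral} if there is a chain
\(1=N_0\subset\dots\subset N_r=N\) of closed normal subgroups of \(G\) such that each
\(N_i/N_{i-1}\) is isomorphic to \(\Zl\) and central in \(G/N_{i-1}\). In a torsion-free nilpotent
pro-\(\ell\) Lie group every closed normal subgroup is polycentral, as one sees by intersecting it
with the upper central series.

In the next lemma, all representations are admissible, and they may carry a commuting action of a
fixed auxiliary group.

\begin{lem}\label{lem:devissage}
Let \(N\) be polycentral and \(\cS\) a Serre class of representations of \(G/N\). Let \(\cS_N\) be the
class of representations \(V\) of \(G\) with \(V^N\in\cS\).
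\begin{enumerate}[(1)]
\item \(\cS_N\) is a Serre class, and \(H^a(N,V)\in\cS\) for all \(V\in\cS_N\) and all \(a\).
\item Let \(H^a(N,V^b)\Rightarrow E^{a+b}\) be an equivariant spectral sequence with \(V^b=0\) for
\(b\ll0\). Then \(E^b\in\cS\) for all \(b\leq b_0\) if and only if \(V^b\in\cS_N\) for all
\(b\leq b_0\).
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction along the chain and Hochschild--Serre, we may assume that \(N\) is central with
generator \(\gamma\). Put \(z=\gamma-1\), so that \(V^N=V[z]\) and \(H^1(N,V)=V/zV\), and there is no
higher cohomology. By left exactness, \(\cS_N\) is closed under subobjects and extensions.

Let \(V\in\cS_N\), let \(V\to V'\) be a quotient, and let \(M'\subseteq M\) be the duals. The
submodules \(\{x\in M:z^mx\in M'\}\) increase with \(m\), so they stabilize. Hence
\(M'\cap z^mM\subseteq zM'\) for some \(m\). Dually, \(V'[z]\) lies in the image of \(V[z^m]\). The
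latter has a finite filtration whose graded pieces embed in \(V[z]\), so \(V'[z]\in\cS\). Taking
\(V'=V/zV\) also gives \(H^1(N,V)\in\cS\).

(2) If the \(V^b\) lie in \(\cS_N\), then the \(E^b\) lie in \(\cS\) by (1). For the converse we use
induction on \(b\). The group \((V^b)^N\) is built from a quotient of \(E^b\) and from subquotients of
\(H^r(N,V^{b-r+1})\) for \(r\geq2\), and these lie in \(\cS\) by (1).
\end{proof}

\begin{lem}\label{lem:finite}
Let \(N\) be a polycentral subgroup with finite image in the abelianization of \(G\), and let \(V\)
be admissible. If \(V^N\) is finite-dimensional, so is \(V\).
\end{lem}

\begin{proof}
By induction along the chain we may again assume that \(N\) is central with generator \(\gamma=1+z\).
By Nakayama's lemma \(V^\vee\) is finitely generated over \(\Fl[[z]]\), say of rank \(r\). The
determinant of the action of \(G\) on \(V^\vee\) modulo torsion is a continuous character
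\(G\to\Fl[[z]]^\times\). Its value \((1+z)^r\) at \(\gamma\) must have finite order, so \(r=0\).
\end{proof}

\subsection{Cohomology of the base below the middle degree}

For the rest of this section \(X\) is normal and integral, \(P\in\pD^{\geq0}(X)\), and \(G\) is the
largest torsion-free nilpotent pro-\(\ell\) quotient of \(\pi_1(X)\) of class at most \(c\), for some
\(c\geq1\). It is an \(\ell\)-adic Lie group because \(\pi_1(X)\) is topologically finitely
generated. Let \(D\) be the kernel of \(G\to T\). For an admissible \(V\), put
\[
  \Sigma(V)=\Supp\,(V^D)^\vee\ \subseteq\ \Spec\Fl[[T]].
\]
By Lemma~\ref{lem:devissage}, the condition \(\Sigma(V)\subseteq\Sigma\) defines a Serre class for
every closed subset \(\Sigma\).

\begin{prop}\label{prop:base}
Let \(\Gamma\) be a stable quotient of \(T\). Apply Lemma~\ref{lem:pieces} to the attached map
\(f\colon X\to B\). Then for all \(n\) and all \(a<s\), the set \(\Sigma(H^a(S,V^n))\) does not
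contain \(\Spec\Fl[[\Gamma]]\).
\end{prop}

\begin{proof}
Let \(N\) be the kernel of \(G\to\Gamma\), and let \(\cT\) be the class of admissible representations
of \(\Gamma\) of positive codimension. By Nakayama's lemma, the assertion is that
\(H^a(S,V^n)\in\cT_N\) for \(a<s\). These groups are admissible by Lemma~\ref{lem:stalk}. As
\(\cT_N\) is a Serre class, we may replace \(S\) by a finite Galois cover. So we assume that
\(\Pi=\pi_1(S)\) acts trivially on \(H^*(Z,P)\).

The direct image of \(\Fl\) along \(S_\Gamma\to S\) is \(C(\Gamma)\), with \(\Pi\) acting through a
homomorphism \(\rho\colon\Pi\to\Gamma\). Call an admissible representation of \(\Gamma\) with an
action of \(\Pi\) \emph{tautological} if \(\Pi\) acts through \(\rho\). Finite iterated extensions of
tautological representations form a Serre class \(\cU\).

A tautological \(W\) has a right resolution by finite sums of copies of \(C(\Gamma)\), and this
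resolution is automatically \(\Pi\)-equivariant. Since \(H^a(S,C(\Gamma))=H^a(S_\Gamma,\Fl)\),
Proposition~\ref{prop:generic} gives
\begin{equation}\label{eq:taut}
  H^a(S,W)\in\cT\qquad\text{for }W\in\cU\text{ smooth and }a<s .
\end{equation}

The torsor \(X_\Gamma\) is pulled back from \(B\), so \(H^n(Z_\Gamma,P)=H^n(Z,P)\otimes C(\Gamma)\) is
tautological. Apply Lemma~\ref{lem:devissage} to the \(\Pi\)-equivariant spectral sequence
\(H^b(N,V^n)\Rightarrow H^{b+n}(Z_\Gamma,P)\). It shows that \(H^b(N,V^n)\in\cU\) for all \(b\) and
\(n\).

Now fix \(n\). There are two spectral sequences with the same abutment,
\[
  H^a\bigl(S,H^b(N,V^n)\bigr)\ \Longrightarrow\ E^{a+b}\ \Longleftarrow\
  H^b\bigl(N,H^a(S,V^n)\bigr).
\]
The first one and \eqref{eq:taut} give \(E^a\in\cT\) for \(a<s\). The second one and
Lemma~\ref{lem:devissage}(2) then give \(H^a(S,V^n)\in\cT_N\) for \(a<s\).
\end{proof}

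\subsection{The inductive step}

\begin{prop}\label{prop:nilpotent}
Assume Theorem~\ref{thm:C} for nilpotent towers over schemes of dimension less than \(\dim X\). Then
it holds for the tower \(X_{G/N}\to X\), for every closed normal subgroup \(N\subseteq G\).
\end{prop}

\begin{proof}
Write \(\delta_j(N)\) for the invariant \(\delta_j\) of this tower. Let \(\cC_j\) be the class of
admissible representations \(V\) of \(G\) such that
\[
  \codim_{G/N}V^N\geq\delta_j(N)\qquad\text{for \emph{every} closed normal subgroup }N .
\]
By Lemma~\ref{lem:devissage}(1) this is a Serre class, and \(\cC_{j+1}\subseteq\cC_j\). By
Lemma~\ref{lem:devissage}(2), it suffices to show that \(V=H^{-j}(X_\infty,P)\) lies in \(\cC_j\) for
every \(j\geq0\). The same lemma and the inductive hypothesis show that
\begin{equation}\label{eq:induction}
  H^{-j}(X''_\infty,P'')\in\cC_j\qquad
  \text{for }X''\subsetneq X\text{ closed and }P''\in\pD^{\geq0}(X'').
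\end{equation}
We may assume \(j\leq\dim X\), since otherwise \(V=0\). Then \(\cC_j\) contains all finite-dimensional
representations.

Say that a closed subset \(\Sigma\subseteq\Spec\Fl[[T]]\) \emph{carries} \(V\) if \(V\) has a finite
filtration each of whose graded pieces \(W\) satisfies \(W\in\cC_j\) or \(\Sigma(W)\subseteq\Sigma\).
Refining two filtrations shows that the intersection of two such sets again carries \(V\). Hence there
is a smallest closed set \(\Sigma_0\) that carries \(V\).

The group \(G\) is a characteristic quotient of \(\pi_1(X)\). So \(\Aut(k/K)\) acts on \(G\) and,
compatibly, on \(V\). It permutes the subvarieties of \(X\) and the closed normal subgroups of \(G\),
and therefore preserves \(\cC_j\). Thus \(\Sigma_0\) is stable under \(\Gal_K\), and each of its
irreducible components is stable under an open subgroup.

Suppose that \(\Sigma_0\) has a component of positive dimension. By \ref{G1} and
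Lemma~\ref{lem:rigidity}, it is \(\Spec\Fl[[\Gamma]]\) for a stable quotient \(\Gamma\). Filter \(V\)
as in Lemma~\ref{lem:pieces}, using the map attached to \(\Gamma\). The piece coming from \(X'\) lies
in \(\cC_j\) by \eqref{eq:induction}. So does the piece with \(a=s\), by \eqref{eq:induction} for
\(Z\) and Lemma~\ref{lem:stalk}. Hence
\[
  \Sigma_0\ \subseteq\ \bigcup_{a<s}\Sigma\bigl(H^a(S,V^{-j-a})\bigr).
\]
Since \(\Spec\Fl[[\Gamma]]\) is irreducible, this contradicts Proposition~\ref{prop:base}.

So \(\Sigma_0\) consists at most of the closed point. If \(\Sigma(W)\subseteq\Sigma_0\), then \(W^D\)
is finite-dimensional, and so is \(W\) by Lemma~\ref{lem:finite}. Therefore \(V\in\cC_j\).
\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:proofs}

\subsection{Solvable towers and fibrations over curves}\label{sec:solvable}

We use the following theorem of Esnault and Kerz \cite[Theorem~3.4]{EK21}. Let \(\Sigma\) be a
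Zariski closed set of continuous characters \(T\to\Qlb^\times\), stable under an automorphism of
\(T\) as in \ref{G1}. Then \(\Sigma\) is a finite union of cosets
\(\chi_0\cdot\Hom(T/T',\Qlb^\times)\), with \(\chi_0\) of finite order and \(T/T'\) torsion-free.

\begin{lem}\label{lem:curve}
Let \(X\) be normal and integral, and let \(G\) be a uniform quotient of \(\pi_1(X)\) whose Lie
algebra \(\frg\) is solvable but not nilpotent. Assume that the characters of \(G\) occurring in
\(\frg\otimes\Qlb\) have torsion-free image. Then there are a map \(f\colon X\to B\) to an abelian
variety with \(\dim f(X)=1\) and a surjection \(G\to\Zl\) whose associated \(\Zl\)-torsor is pulled
back from \(B\).
\end{lem}

\begin{proof}
The derived algebra \(\frg'\) is nilpotent. If \(\frg\) acted nilpotently on \(\frg'/\frg''\), it
would act nilpotently on \(\frg'\) and so be nilpotent itself. Hence
\((\frg'/\frg'')\otimes\Qlb\) has a one-dimensional quotient on which \(G\) acts by a character
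\(\chi\) of infinite order. Since \(H^*(G^{\mathrm{ab}},\chi)=0\), inflation and restriction give
\(H^1(G,\chi)\neq0\). Thus \(H^1(X,\chi)\neq0\). By assumption, \(\chi\) factors through \(T\).

The characters of \(T\) with nonzero \(H^1\) form a Galois stable set, which is Zariski closed by
\cite[Proposition~4.1]{EK21}. Let \(\chi_0\cdot\Hom(\Gamma,\Qlb^\times)\) be an irreducible component
containing \(\chi\). Then \(\Gamma\) is a stable quotient of \(T\). Let \(f\colon X\to B\) be the
attached map.

Let \(X_m=X_{\Gamma/\ell^m\Gamma}\). Decomposing into characters gives
\(\dim H^1(X_m,\chi_0)\geq[\Gamma:\ell^m\Gamma]\). The character \(\chi_0\) has \(\ell\)-power order,
so its reduction is trivial, and the same lower bound holds for \(\dim H^1(X_m,\Fl)\). By \ref{A2},
\(H^1(X_\Gamma,\Fl)\) has codimension \(0\).

Let \(S\subseteq f(X)\) be a smooth dense open subset over which the sheaves \(R^bf_*\Fl\) are lisse.
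As \(X\) is normal, \(H^1(X_\Gamma,\Fl)\) embeds in \(H^1(f^{-1}(S)_\Gamma,\Fl)\). This group is built
from \(H^1(S_\Gamma,f_*\Fl)\) and a subgroup of \(H^0(S_\Gamma,R^1f_*\Fl)\). If \(\dim S\geq2\), both
have positive codimension by Proposition~\ref{prop:generic}. Hence \(\dim S=1\).

Finally, a positive power of \(\chi\) factors through both \(G\) and \(\Gamma\). Its image is
infinite, so it has a quotient isomorphic to \(\Zl\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

We use induction on \(d=\dim X\), for all towers at once. The assertion is trivial for \(j=0\), and
also for \(j>d\) because \(P\in D^{\geq-d}\). Let \(1\leq j\leq d\).

Choose a smooth open subset \(u\colon U\to X_{\mathrm{red}}\) of pure dimension \(d\) whose complement
has smaller dimension. By the localization sequence and induction, we may replace \(P\) by
\(Ru_*u^*P\). This complex is the direct image of an object of \(\pD^{\geq0}\) on the normalization of
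the closure of \(U\). So we may assume that \(X\) is normal and integral. By \ref{A4} we may replace
\(G\) by \(G_X\), so that \(X_\infty\) is connected. Replacing \(X\) by \(X_n\) for large \(n\), we
may assume that \(G\) is uniform and that the characters occurring in \(\frg\otimes\Qlb\) have
torsion-free image.

If \(\frg\) is nilpotent, then so is \(G\), and Proposition~\ref{prop:nilpotent} gives the bound
\(\delta_j\geq\varepsilon_j\).

Otherwise let \(f\) and \(G\to\Zl\) be as in Lemma~\ref{lem:curve}, and let \(N\) be the kernel of the
latter. Apply Lemma~\ref{lem:pieces}, with \(s=1\). By induction and Lemma~\ref{lem:stalk}, the piece
coming from \(X'\) and the piece with \(a=1\) have codimension at least \(\varepsilon_j\). It remains
to treat \(W=H^0(S,V^{-j})\).

Let \(\widetilde S\to S\) be the \(\Zl\)-torsor. The map \(f^{-1}(S)_\infty\to S\) factors through a
surjection onto \(\widetilde S\). Its source is connected, so \(\widetilde S\) is connected. The fibre
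of this surjection over a point of \(\widetilde S\) above \(f(Z)\) is an \(N\)-torsor \(Z_N\to Z\).
An element of \(W\) is a global section of a union of lisse sheaves on \(\widetilde S\), so it is
determined by its germ at this point. This gives an \(N\)-equivariant injection
\[
  W\ \hookrightarrow\ H^{-(j-1)}(Z_N,P_Z).
\]
By induction and \ref{A4}, we have \(\dim_GW\leq\dim_NW\leq\dim N-\varepsilon_{j-1}\). Thus
\(\codim_GW\geq\varepsilon_{j-1}+1\geq\varepsilon_j\), by \eqref{eq:epsilon}. \qed

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Verdier duality we may take \(i=-j\leq0\). The Hochschild--Serre spectral sequence gives
\[
  \dim H^{-j}(X_n,P)\ \leq\ \sum_{a\geq0}\dim H^a\bigl(G_n,H^{-j-a}(X_\infty,P)\bigr).
\]
The upper bounds follow from Theorem~\ref{thm:C} and \ref{A2}, since \(\delta_j\) and
\(\varepsilon_j\) are nondecreasing.

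For optimality, choose \(Y\) of dimension \(j\) with \(\delta(Y)=\delta_j\), and let \(P\) be its
intersection complex. Then \(\dim H^{-j}(X_n,P)\) is the number of irreducible components of
\(Y\times_XX_n\). This number is \([G:G_nG_Y]\), which has order \(\ell^{n(\dim G-\delta_j)}\). The
sheaf \(P\) is self-dual, so the same holds in degree \(j\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume \(G=G_0\). Let \(s=\dim\Supp F\) and \(Q=\mathbb{D}(F[s])\in\pD^{\geq0}(X)\). Put
\(M_b=H^b(X_\infty,Q)^\vee\). For a finite \(\Lambda\)-module \(W\), viewed as a lisse sheaf, the
Hochschild--Serre spectral sequence reads
\[
  \Ext^a_\Lambda(M_b,W)\ \Longrightarrow\ H^{a+b}(X,Q\otimes W).
\]
Take \(W=\Fl[G/G_n]\). The abutment is then \(H^{a+b}(X_n,Q)\), and the transition maps are the trace
maps, which are dual to the pullback maps for \(F[s]\). All terms are finite, so we may pass to the
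inverse limit:
\[
  \Ext^a_\Lambda(M_b,\Lambda)\ \Longrightarrow\ H^{s-a-b}(X_\infty,F)^\vee .
\]
The definition of \(e\) gives \(\delta_a\geq a-e\), and hence \(\varepsilon_j\geq j-e\). By
Theorem~\ref{thm:C} and \ref{A3}, every nonzero term has \(a+b\geq-e\). Thus
\(H^i(X_\infty,F)=0\) for \(i>s+e\).

Conversely, let \(Y\) be any subvariety and \(\nu\colon Y^\nu\to X\) its normalization. Let
\(\widetilde Y\) be a connected component of \(Y^\nu_\infty\), and let \(H\subseteq G_Y\) be a uniform
open subgroup. The projective variety \(\widetilde Y/H\) has nonzero cohomology in degree
\(2\dim Y\), and \(H\) has cohomological dimension \(\delta(Y)\). Hence
\(H^i(\widetilde Y,\Fl)\neq0\) for some \(i\geq2\dim Y-\delta(Y)\). The group
\(H^i(X_\infty,\nu_*\Fl)\) is induced from this one, so it is nonzero too. Therefore \(e\) cannot be
lowered. This paragraph does not use solvability.
\end{proof}

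\begin{proof}[Proof of Corollary~\ref{cor:generic}]
In (1) we have \(\delta_1\geq1\), so \(\varepsilon_j\geq1\) for all \(j\geq1\). In (2) every curve
\(Y\) generates the Albanese variety, so \(G_Y\) has open image in the abelianization of \(G\). Since
\(G\) is nilpotent, \(G_Y\) is open, and \(\delta_1=\dim G\). In both cases Theorem~\ref{thm:A}
applies.
\end{proof}

\begin{rem}
The upper bounds of Theorem~\ref{thm:A} and Corollary~\ref{cor:generic} also hold for all perverse
\(\Qlb\)-sheaves. Such a sheaf has an integral form with perverse reduction
\cite[Appendix~A]{RCS26}, and its Betti numbers are at most those of the reduction.
\end{rem}

\end{document}
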